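\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Vectors forming rational angles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya, Kolpakov, Poonen, and Rubinstein proved that a set of lines in $\R^3$ whose angles are all rational multiples of $\pi$ has at most $15$ members, unless it splits into orthogonal pieces. We extend this to every dimension $d\ge 3$: such a set spanning $\R^d$ either splits or has at most $100d^3$ members, and the sets that do not split form finitely many families. If the angles have bounded denominators, the bound improves to $O(d^2)$, and this exponent is optimal. Root systems are not extremal in high dimension: we construct $d(3d-1)/2$ lines, while $B_d$ gives only $d^2$.
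\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational-angle line configurations in $\R^d$}

All lines and planes in this paper pass through the origin. As in \cite{KKPR}, a \emph{rational-angle line configuration}, or just \emph{configuration}, is a set of lines any two of which meet at an angle in $\Q\pi$. Call a configuration \emph{indecomposable} if it is not the union of two nonempty subsets spanning orthogonal subspaces. Every configuration is an orthogonal union of indecomposable ones, and any orthogonal union of configurations is a configuration. So only the indecomposable ones need to be understood.

A plane contains infinite configurations. Kedlaya, Kolpakov, Poonen, and Rubinstein \cite[Theorem~1.2]{KKPR} classified the configurations in $\R^3$. They found finitely many families, and showed that a configuration with more than $15$ lines consists of coplanar lines and possibly their common perpendicular. Their proof solves a $4\times4$ Gram determinant equation in roots of unity by computer. We know of no earlier bound in any dimension $d\ge4$.

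Let $M(d)$ be the supremum of the sizes of the indecomposable configurations spanning $\R^d$. Thus $M(2)=\infty$ and $M(3)=15$.

\begin{theorem}\label{T:main}
For every $d\ge3$,
\[
  \frac{d(3d-1)}{2}\;\le\; M(d)\;\le\; 100\,d^3 .
\]
In particular, every configuration in $\R^d$ is an orthogonal union of planar configurations and a set of at most $100d^3$ lines.
\end{theorem}

The finiteness of the classification also extends. An \emph{angle matrix} of a finite configuration is the matrix $(\theta_{ij})$ of angles between nonzero vectors chosen one on each line.

\begin{corollary}\label{C:families}
For each $d\ge 3$ there are finitely many affine spaces of symmetric matrices with zero diagonal, each spanned by matrices with entries in $\Q\pi$, such that
\begin{enumerate}[\upshape (a)]
\item $\rank(\cos\theta_{ij})\le d$ for every $(\theta_{ij})$ in any of these spaces; and
\item every angle matrix of an indecomposable configuration spanning $\R^d$ lies in one of them.
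\end{enumerate}
\end{corollary}

\begin{example}\label{E:roots}
The lines spanned by an irreducible root system, crystallographic or not, form an indecomposable configuration. The system $B_d$ gives $d^2$ lines. In rank $d\ge5$, only $E_7$ and $E_8$ give more, namely $63$ and $120$.
\end{example}

\begin{example}\label{E:pentagonal}
Take $d$ vectors with pairwise angles $\pi/5$. In the plane of each two, take all five lines whose angles with those two vectors are multiples of $\pi/5$. This gives $d+3\binom d2=d(3d-1)/2$ lines. We show in Section~\ref{S:pentagonal} that all their angles lie in $\Z\pi/30$, and we call them the \emph{pentagonal configuration}. It is larger than every configuration of rank $d$ in Example~\ref{E:roots} when $d\ge5$ and $d\ne8$.
\end{example}

\subsection{Bounded denominators}

When the denominator of the angles is fixed, we obtain the optimal exponent.

\begin{theorem}\label{T:bounded}
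For each $N\ge1$ there is a constant $C_N$ such that, for all $d$, every set of lines in $\R^d$ with angles in $\Z\pi/N$ has at most $C_Nd^2$ members.
\end{theorem}

The $d(d-1)$ lines of $D_d$ show that the exponent cannot be lowered for any $N$ divisible by $6$.

\begin{remark}
For lines at angles $\pi/3$ and $\pi/2$, a quadratic bound follows from the classification of Cameron, Goethals, Seidel, and Shult \cite{CGSS}, which places all such lines in root systems. For $k$ arbitrary fixed angles, Balla, Dr\"axler, Keevash, and Sudakov \cite{BDKS} proved the bound $O(d^k)$, improving on Delsarte, Goethals, and Seidel \cite{DGS}. In the setting of Theorem~\ref{T:bounded}, that exponent is about $N/2$.
\end{remark}

\begin{remark}
We expect that $M(d)=O(d^2)$, with no condition on denominators, but we have not proved this; Remark~\ref{R:obstacle} describes an obstacle. Nor do we list the families of Corollary~\ref{C:families} for any $d\ge4$.
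\end{remark}

\subsection{Strategy of proof}

We do not solve any equation in roots of unity. Instead, we compare the Hilbert function $h$ of the configuration, viewed as a set of points in projective space, with the ranks of the matrices $G_m=(2\cos m\theta_{ij})$.
\begin{enumerate}[\upshape 1.]
\item Positivity of the inner product gives $h(m)-h(m-2)\le\rank G_m$.
\item If $m$ is prime to the orders of the $e^{i\theta_{ij}}$, then $G_m$ is a Galois conjugate of the Gram matrix, so it has rank $d$. No small $m>1$ need have this property. But entrywise \emph{products} of two conjugates give $h(m)-h(m-2)\le3d^2$ for all even $m\ge6$, whatever the orders are.
\item For a prime $p$ of size proportional to $d$, a congruence shows that $\rank G_p<2d-2$, even if $p$ divides the orders. This forces $h(p)$ to equal the number of lines, unless many of them are coplanar.
\end{enumerate}
Summing the bounds in step~2 up to $p$ proves the upper bound in Theorem~\ref{T:main}. For Theorem~\ref{T:bounded}, a sunflower argument first selects a positive proportion of the vectors with no obtuse angles. On this subset, the identity matrix is a combination of the Gram matrix and the matrices of step~2.

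Playing Galois automorphisms against power maps is an idea of Ihara, Serre, and Tate; see \cite{BS} and \cite[\S7]{KKPR}. Step~3 borrows from Dobrowolski \cite{Dob} the comparison of a Frobenius congruence with an archimedean estimate.

\section{The pentagonal configuration}\label{S:pentagonal}

We represent lines by vectors of squared length $2$, so that the inner product of two vectors at angle $\theta$ is $2\cos\theta$. Put $\varphi=2\cos(\pi/5)$ and $s=2\cos(2\pi/5)$. Then
\[
 s\varphi=1,\qquad \varphi=1+s,\qquad s+s^2=1 .
\]

\begin{proposition}\label{P:pentagonal}
The lines of Example~\ref{E:pentagonal} form an indecomposable configuration of $d(3d-1)/2$ lines spanning a space of dimension $d$. Their angles lie in $\{\pi/5,\pi/3,2\pi/5,\pi/2\}$.
\end{proposition}

\begin{proof}
Let $e_0,\dots,e_d$ be orthonormal. For distinct $i,j\in\{1,\dots,d\}$, put
\[
 z_i=se_i+\sqrt{\varphi}\,e_0,\qquad
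 w_{ij}=\varphi z_i-z_j=e_i-se_j+\sqrt{s}\,e_0,\qquad
 r_{ij}=\varphi(z_i-z_j)=e_i-e_j .
\]
All have squared length $2$, and $\ip{z_i}{z_j}=\varphi$. The five lines in the plane of $z_i$ and $z_j$ are spanned by $z_i,z_j,w_{ij},w_{ji},r_{ij}$. We have
\begin{align*}
 \ip{z_k}{w_{ij}}&=1+s\delta_{ik}-s^2\delta_{jk}\in\{1,\varphi,s\},\\
 \ip{w_{ij}}{w_{kl}}&=s+\delta_{ik}+s^2\delta_{jl}-s\delta_{il}-s\delta_{jk}.
\end{align*}
If $i=k$ or $j=l$, then $\delta_{il}=\delta_{jk}=0$, and the last expression is $\varphi$, $1$, or $2$. Otherwise it is $s$, $0$, or $-s$. The inner product of $r_{kl}$ with any of our vectors is a difference of two elements of $\{0,s\}$, of $\{0,1,-s\}$, or of $\{0,1,-1\}$.

So all inner products lie in $\{0,\pm s,\pm1,\pm\varphi,\pm2\}$. The values $\pm 2$ occur only for a vector paired with itself and for $r_{ij}$ paired with $r_{ji}=-r_{ij}$. This gives the angles and the number of lines. The $z_i$ are a basis of the span and no two are orthogonal, so the configuration is indecomposable.
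\end{proof}

\section{Gram matrices and Hilbert functions}\label{S:hilbert}

In Sections~\ref{S:hilbert}--\ref{S:frobenius}, $X$ is a finite set of pairwise nonproportional vectors of squared length $2$ that spans $\R^d$ and whose angles $\theta_{vw}$ lie in $\Q\pi$. For $m\in\Z$, let
\[
 G_m=(2\cos m\theta_{vw})_{v,w\in X}.
\]
The Gram matrix $G_1$ has rank $d$. Write $A\circ B$ for the entrywise product. It is a submatrix of $A\otimes B$, so $\rank (A\circ B)\le\rank A\cdot\rank B$. Also
\begin{equation}\label{E:product}
 G_a\circ G_b=G_{a+b}+G_{a-b}.
\end{equation}

\begin{definition}
For $m\ge0$, let $V_m\subset\R^X$ be the space of restrictions to $X$ of homogeneous polynomials of degree $m$ on $\R^d$. The \emph{Hilbert function} of $X$ is $h(m)=h_X(m)=\dim V_m$.
\end{definition}

We have $h(m)\le\binom{d+m-1}{m}$. Multiplication by a linear form with no zero on $X$ shows that $h$ is nondecreasing. Multiplication by the squared length, which is constant on $X$, shows that $V_{m-2}\subset V_m$.

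\begin{lemma}\label{L:increment}
Let $m\ge2$. Then $h(m)-h(m-2)\le\rank G_m\le h(m)$. If $0\le m'<m$ and $m'\equiv m\pmod 2$, then also $h(m)-h(m-2)\le\rank(G_m+G_{m'})$.
\end{lemma}

\begin{proof}
Let $B$ be the matrix whose rows are the tensors $v^{\otimes m}$ for $v\in X$. Its column space is $V_m$. Since $B$ is real, this is also the column space of $BB^T$, which is the entrywise $m$th power of $G_1$. Now $2\cos m\theta$ is a monic polynomial of degree $m$ in $2\cos\theta$, all of whose terms have the parity of $m$. So the columns of $G_m$ lie in $V_m$ and span $V_m/V_{m-2}$. Those of $G_{m'}$ lie in $V_{m-2}$.
\end{proof}

\section{Products of Galois conjugates}\label{S:galois}

Fix a positive multiple $Q$ of $6$ such that all $\theta_{vw}$ lie in $2\pi\Z/Q$, and let $\zeta=e^{2\pi i/Q}$. Then $G_m$ has entries in $\Z[\zeta]$ and depends only on $m$ modulo $Q$. The automorphism $\zeta\mapsto\zeta^a$ shows that
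\begin{equation}\label{E:galois}
 \rank G_{am}=\rank G_m\qquad\text{if }\gcd(a,Q)=1 .
\end{equation}
None of the bounds below depends on $Q$.

\begin{lemma}\label{L:pairs}
If $\gcd(k^2-l^2,6)=1$, then $\rank(G_{2k}+G_{2l})\le3d^2$.
\end{lemma}

\begin{proof}
If $x^2-y^2$ is prime to $Q$, then $G_{2x}+G_{2y}=G_{x+y}\circ G_{x-y}$ has rank at most $d^2$, by \eqref{E:product} and \eqref{E:galois}. Since
\[
 G_{2k}+G_{2l}=(G_{2k}+G_{2l'})-(G_{2l'}+G_{2k'})+(G_{2k'}+G_{2l}),
\]
it suffices to find $k'$ and $l'$ such that $k^2-l'^2$, $l'^2-k'^2$, and $k'^2-l^2$ are prime to $Q$. By the Chinese remainder theorem, we may choose them modulo each prime $p\mid Q$ separately. If $k^2\not\equiv l^2\pmod p$, take $k'\equiv k$ and $l'\equiv l$. Otherwise $p\ge5$, so the squares $0,1,4$ are distinct modulo $p$, and we choose $k'$ and $l'$ so that $k^2$, $k'^2$, and $l'^2$ are distinct modulo $p$.
\end{proof}

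\begin{corollary}\label{C:even}
For every even $m\ge6$, we have $h(m)-h(m-2)\le3d^2$.
\end{corollary}

\begin{proof}
Write $m=2k$. Put $l=k-5$ if $k\equiv2\pmod3$, and $l=k-1$ otherwise. Then $0\le l<k$ and $\gcd(k^2-l^2,6)=1$. Apply Lemmas~\ref{L:increment} and~\ref{L:pairs}.
\end{proof}

This argument misses $m=4$, where the trivial bound is quartic. A product of three conjugates does better.

\begin{lemma}\label{L:four}
If $d\ge3$, then $h(4)\le2d^3$.
\end{lemma}

\begin{proof}
Write $Q=3^tQ'$ with $3\nmid Q'$. Choose $b$ and $c$ with
\[
 b\equiv2,\quad c\equiv-1\pmod{3^t},\qquad\qquad b\equiv1,\quad 3c\equiv1\pmod{Q'},
\]
and put $a=5-2b$. Then $a$, $b$, and $c$ are prime to $Q$, and $a-2b\equiv3c\pmod Q$. So \eqref{E:product} gives $G_5=G_a\circ G_{2b}-G_{3c}$. By \eqref{E:galois} and Lemma~\ref{L:increment}, $\rank G_5\le d\,h(2)+h(3)$. Hence
\[
 h(4)\le h(5)\le h(3)+\rank G_5\le d\binom{d+1}2+2\binom{d+2}3\le 2d^3.\qedhere
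\]
\end{proof}

\section{Frobenius congruences}\label{S:frobenius}

If a prime $p$ divides $Q$, then $G_p$ need not be conjugate to $G_1$. For large $p$, its rank is small all the same.

\begin{lemma}\label{L:frobenius}
Let $d\ge3$, and let $p\ge\max(257,16d)$ be prime. Then $\rank G_p<2d-2$.
\end{lemma}

\begin{proof}
Let $r=2d-2$, and let $D$ be an $r\times r$ minor of $G_p$. Let $\OO$ be the localization of $\Z[\zeta]$ at a prime above $p$. It is a discrete valuation ring, so the columns of $G_1$ generate a free $\OO$-module of rank $d$. Thus $G_1=AB$ for matrices $A$ and $B$ over $\OO$, where $A$ has $d$ columns.

The $p$th power map is a ring endomorphism of $\OO/p\OO$, and it sends $\zeta^j+\zeta^{-j}$ to $\zeta^{pj}+\zeta^{-pj}$. Therefore
\[
 G_p=A'B'+pE,
\]
where $A'$ and $B'$ are the entrywise $p$th powers of $A$ and $B$, and $E$ has entries in $\OO$. Expand $D$ by multilinearity in its columns. Each term with more than $d$ columns from $A'B'$ vanishes, so $D\in p^{r-d}\OO$. This holds at every prime above $p$, so $D/p^{d-2}$ is an algebraic integer.

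Every conjugate of an entry of $G_p$ lies in $[-2,2]$. By Hadamard's inequality, every conjugate of $D$ has absolute value at most $(4r)^{r/2}=(8t)^t$, where $t=d-1$. We claim that $p^{t-1}>(8t)^t$. For $2\le t\le6$, this is checked directly with $257$ in place of $p$. For $t\ge7$, it follows from $p>16t$ and $2^{t-1}\ge8t$. So all conjugates of $D/p^{d-2}$ have absolute value less than $1$, and $D=0$.
\end{proof}

We will use the following case of Macaulay's growth theorem \cite[Theorem~4.2.10]{BH}. Let $\delta$ be the Hilbert function of a quotient of a polynomial ring by a homogeneous ideal. If $j\ge1$ and $\delta(j)\le j$, then $\delta(j+1)\le\delta(j)$. The next proof combines this with the standard Cayley--Bacharach duality for a minimal dependent set of points.

\begin{proposition}\label{P:regularity}
Suppose that no plane contains more than $14$ vectors of $X$. If $p\ge\max(257,16d)$ is prime, then $h(p)=|X|$.
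\end{proposition}

\begin{proof}
Suppose not. Then the evaluations at the points of $X$ are linearly dependent as functionals on forms of degree $p$. Let $Y\subset X$ be a minimal dependent subset. Then $h_Y(p)=|Y|-1$, and there are nonzero real numbers $c_y$ such that
\begin{equation}\label{E:relation}
 \sum_{y\in Y}c_yf(y)=0\qquad\text{for every form $f$ of degree $p$.}
\end{equation}
Any one vector of $X$ can be separated from at most $p$ others by a product of $p$ linear forms, so $|Y|\ge p+2>14$. Hence the span of $Y$ has dimension $e$ with $3\le e\le d$.

As $\ell$ ranges over linear forms, the vectors $(c_y\ell(y))_{y\in Y}$ fill a space of dimension $e$. By \eqref{E:relation}, this space is orthogonal to the restrictions of all forms of degree $p-1$. So $h_Y(p-1)\le|Y|-e$. Putting $\delta(j)=h_Y(j)-h_Y(j-1)$, we obtain $\delta(p)\ge e-1$.

Now $\delta$ is the Hilbert function of the homogeneous coordinate ring of $Y$ modulo a linear form with no zero on $Y$. If $\delta(p-1)\le e-2$, then $\delta(p-1)\le p-1$, and Macaulay's theorem gives $\delta(p)\le e-2$, which is false. Thus $\delta(p-1)\ge e-1$, and
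\[
 h_Y(p)-h_Y(p-2)\ge2e-2 .
\]
This contradicts Lemmas~\ref{L:increment} and~\ref{L:frobenius}, applied to $Y$ in its span.
\end{proof}

\section{Indecomposable configurations}

\begin{lemma}\label{L:plane}
An indecomposable configuration spanning $\R^d$, with $d\ge3$, has at most $14$ lines in any plane.
\end{lemma}

\begin{proof}
Suppose that a plane $P$ contains $15$ of the lines, and let $\ell$ be a line of the configuration outside $P$. These $16$ lines lie in a space of dimension $3$. By \cite[Theorem~1.2]{KKPR}, there is a plane $P'$ in that space such that each of them lies in $P'$ or is perpendicular to $P'$. At least $14$ lines lie in both $P$ and $P'$, so $P'=P$ and $\ell\perp P$. Thus every line lies in $P$ or in $P^\perp$. Both cases occur, contrary to indecomposability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The lower bound is Proposition~\ref{P:pentagonal}. For the upper bound we may assume $d\ge4$, since $M(3)=15$. Let $X$ represent any finite spanning subset of an indecomposable configuration spanning $\R^d$. There is a prime $p$ with $\max(257,16d)\le p\le65d$: take $p=257$ if $d\le16$, and use Bertrand's postulate otherwise. Lemma~\ref{L:plane} and Proposition~\ref{P:regularity} give $|X|=h(p)$. By Lemma~\ref{L:four} and Corollary~\ref{C:even},
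\[
 |X|\le h(p+1)\le 2d^3+\frac{p-3}{2}\cdot3d^2\le100d^3 .
\]
So the whole configuration is finite and obeys the same bound. The last assertion follows by summing over the indecomposable pieces that span a space of dimension at least $3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:families}]
By Theorem~\ref{T:main}, we may fix the number $n$ of lines. In the coordinates $e^{i\theta_{jk}}$ for $j<k$, the condition $\rank(\cos\theta_{jk})\le d$ defines a closed subvariety $Z$ of an algebraic torus. By Laurent's theorem \cite{Lau}, the torsion points of $Z$ lie in finitely many translates of subtori by torsion points, each contained in $Z$. In the space of real angles, the preimage of such a translate is a locally finite union of affine spaces spanned by points with coordinates in $\Q\pi$. Only finitely many of these spaces meet $[0,\pi]^{\binom n2}$.
\end{proof}

\section{Subsets without obtuse angles}\label{S:obtuse}

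This section uses no arithmetic. Fix a finite set $L\subset[-2,2]$. No constant below depends on the dimension.

\begin{proposition}\label{P:obtuse}
There is a constant $c_L>0$ with the following property. Every finite set $X$ of vectors of squared length $2$ with all inner products in $L$ has a subset of size at least $c_L|X|$ in which all inner products are nonnegative.
\end{proposition}

We first show that the inner products are controlled by equalities between boundedly many labels (Lemma~\ref{L:labels}). This principle is not new. Chevalier and Hrushovski \cite{CH} prove a related structure theorem in model theory, and Lemma~\ref{L:labels} is close to a special case of the characterization of idempotent Schur multipliers by Beke, Goh, Hatami, Jaffe, and Naylor \cite{BGHJN}. We give a direct proof. Its induction requires approximate inner products.

Choose $\gamma\in(0,1]$ so that distinct elements of $L$ differ by at least $\gamma$.

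\begin{definition}
Let $0<\epsilon\le\gamma^2/100$. An \emph{$\epsilon$-set} is a finite subset $Y$ of a Euclidean space such that, for all $u,v\in Y$, possibly equal, $\ip uv$ is within $\epsilon$ of an element of $L$. That element is unique; denote it by $[u,v]$. The \emph{level} of $u$ is $[u,u]$. Call $u$ and $v$ \emph{twins} if $[u,u]=[u,v]=[v,v]$. Call a subset of $Y$ \emph{regular} if its elements have a common level $t$, and $[u,v]$ has a common value $t'<t$ on its pairs of distinct elements.
\end{definition}

Vectors in an $\epsilon$-set have squared length at most $3$. If $u$ and $v$ are twins, then $|u-v|^2\le4\epsilon$, so
$|[u,w]-[v,w]|\le\sqrt{12\epsilon}+2\epsilon<\gamma$
for every $w\in Y$. Hence $[u,w]=[v,w]$, and being twins is an equivalence relation. If $u$ and $v$ both have level $t$ and are not twins, then $[u,v]<t$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{L:centers}
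For each $0<\eta\le\gamma^2/100$, there are $\epsilon\in(0,\eta]$ and $B$ as follows. Every nonempty $\epsilon$-set $Y$ is contained in an $\eta$-set $Y\cup Z$ such that
\begin{enumerate}[\upshape (a)]
\item all levels in $Z$ are less than the highest level in $Y$; and
\item for each $v\in Y$, there are a set $S\subset Z$ with $|S|\le B$ and a union $E$ of at most $B$ twin classes of $Y$ such that, for $y\in Y\setminus E$, the value $[v,y]$ is a function of $([z,y])_{z\in S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $T\ge2$ and $\epsilon>0$ so that $\rho=\sqrt{3(4/T+\epsilon)}$ satisfies $\epsilon+2\rho\le\eta$. Let $Z$ be the set of centroids of the regular $T$-element subsets of $Y$. These centroids have squared length at most $3$.

Let $\{y_1,\dots,y_T\}$ be regular, with parameters $t'<t$ and centroid $z$. Its Gram matrix is $(t-t')I+t'J$ plus a matrix of operator norm at most $\epsilon T$, where $J$ is the all-ones matrix. Multiplying on both sides by the projection $I-J/T$ shows that the Gram matrix of the $y_i-z$ has operator norm at most $4+\epsilon T$. So whenever $|u|^2\le3$,
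\[
 \frac1T\sum_{i=1}^T\ip{u}{y_i-z}^2\le\rho^2,
\]
and $\ip uz$ is within $\rho$ of some $\ip u{y_i}$. Applying this at most twice, we see that each inner product in $Y\cup Z$ is within $2\rho$ of one in $Y$. Hence $Y\cup Z$ is an $\eta$-set. Also $|z|^2$ is within $4/T+\epsilon\le\eta$ of $t'$, so $z$ has level $t'$. This proves~(a).

By Ramsey's theorem, we can choose $B\ge600/\gamma^2$, independent of $Y$, with the following property. Given more than $B/2$ ordered pairs of elements of $Y$, with all members in distinct twin classes, there are $T$ pairs whose first members form a regular set and whose second members do too.

Fix $v\in Y$. We build $S$ in steps, starting from $S=\emptyset$. Call a pair $(y,y')\in Y^2$ \emph{bad} if $[v,y]>[v,y']$ but $[z,y]=[z,y']$ for all $z\in S$. The members of a bad pair are not twins. Take a maximal family of bad pairs with all members in distinct twin classes. If it has at most $B/2$ pairs, let $E$ be the union of these classes and stop; no bad pair lies in $Y\setminus E$. Otherwise, choose $T$ pairs as above, and let $z$ and $z'$ be the centroids of their first and second members. Then $u=z-z'$ satisfies
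\[
 |u|^2\le12,\qquad \ip vu\ge\gamma-2\epsilon\ge\gamma/2,\qquad |\ip uw|\le2\eta\quad\text{for all }w\in S .
\]
Add $z$ and $z'$ to $S$, and repeat.

The vectors $u_1,\dots,u_k$ produced in $k$ steps satisfy $|\ip{u_i}{u_j}|\le4\eta$ for $i\ne j$. Therefore
\[
 (k\gamma/2)^2\le\ip v{u_1+\dots+u_k}^2\le3(12k+4\eta k^2).
\]
Since $\eta\le\gamma^2/100$, this gives $k\le300/\gamma^2$. So the process stops with $|S|\le B$.
\end{proof}

\begin{definition}
A \emph{$k$-labeling} of an $\epsilon$-set $Y$ is a coloring of $Y$ with at most $k$ colors, together with maps $\lambda_1,\dots,\lambda_k$ from $Y$ to some set, such that $[u,v]$ depends only on the colors of $u$ and $v$ and on the set $\{(i,j):\lambda_i(u)=\lambda_j(v)\}$.
\end{definition}

\begin{lemma}\label{L:labels}
There are $\epsilon$ and $k$, depending only on $L$, such that every $\epsilon$-set has a $k$-labeling.
\end{lemma}

\begin{proof}
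We prove by induction on $j$ that there are such constants for sets whose levels are among the $j$ smallest elements of $L$. For $j=0$ the set is empty. Suppose that $\eta$ and $k'$ work for $j-1$. Let $\epsilon_1$ be the constant that Lemma~\ref{L:centers} gives for $\eta$, and let $\epsilon$ be the one it gives for $\epsilon_1$.

Let $Y$ be a nonempty $\epsilon$-set with levels among the $j$ smallest. Two applications of Lemma~\ref{L:centers} give an $\epsilon_1$-set $Y_1=Y\cup Z_1$ and an $\eta$-set $Y_1\cup Z_2$. By part~(a) and induction, $Z=Z_1\cup Z_2$ has a $k'$-labeling. For $v\in Y$, let $S_1(v),E_1(v)$ and $S_2(v),E_2(v)$ be the sets given by part~(b) in the two applications.

For $u,v\in Y$, we can now compute $[v,u]$ as follows.
\begin{itemize}
\item If $u\in E_1(v)$, then $[v,u]$ is the value of $[v,\cdot\,]$ on the twin class containing $u$. Otherwise, it is a function, depending on $v$, of the values $[z,u]$ for $z\in S_1(v)$.
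\item Each such $z$ lies in $Y_1$. If $z\in E_2(u)$, then $[z,u]$ is the value of $[u,\cdot\,]$ on the twin class containing $z$. Otherwise, it is a function, depending on $u$, of the values $[z',z]$ for $z'\in S_2(u)$.
\item Each $[z',z]$ is given by the labeling of $Z$.
\end{itemize}
Accordingly, let the labels of $v$ list the twin classes in $Y_1$ of $v$ and of the elements of $S_1(v)$, the classes meeting $E_1(v)$, the classes meeting $E_2(v)$, and the labels of the elements of $S_1(v)$ and $S_2(v)$. Let the color of $v$ record the lengths of these lists, the values of $[v,\cdot\,]$ on the listed classes, the two functions from part~(b) as tables on powers of $L$, and the colors of the elements of $S_1(v)$ and $S_2(v)$. Pad the lists to a common length. The numbers of colors and of labels per vector are bounded independently of $Y$, and the computation above uses only colors and equalities of labels.
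\end{proof}

A \emph{sunflower} with kernel $K$ is a family of sets any two of which intersect in $K$. F\"uredi \cite{Fur} proved that for all $k$ and $q$ there is a constant $c>0$ with the following property. Every finite family $\mathcal F$ of $k$-element sets has a subfamily of size at least $c|\mathcal F|$ in which the intersection of any two distinct members is the kernel of a sunflower of $q$ members of $\mathcal F$.

\begin{proof}[Proof of Proposition~\ref{P:obtuse}]
Take a labeling of $X$ from Lemma~\ref{L:labels}; here $[u,v]=\ip uv$. After passing to a subset of proportion bounded below in terms of $L$, we may assume that all $v\in X$ have the same color and the same set $\{(i,j):\lambda_i(v)=\lambda_j(v)\}$. After deleting repeated maps, we may assume that the labels $\lambda_1(v),\dots,\lambda_k(v)$ of each $v$ are distinct.

Assign to each label an independent, uniformly random element of $\{1,\dots,k\}$, and keep those $v$ for which $\lambda_i(v)$ is assigned $i$ for all $i$. Some assignment keeps a proportion of at least $k^{-k}$. Among the vectors kept, $\lambda_i(u)=\lambda_j(v)$ implies $i=j$. So if $F_v=\{\lambda_1(v),\dots,\lambda_k(v)\}$, then $\ip uv$ depends only on $F_u\cap F_v$. In particular, $F_u=F_v$ implies $\ip uv=2$, and so $u=v$.

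Choose $q\ge2$ so that $L$ does not meet $[-2/(q-1),0)$, and apply F\"uredi's theorem to the sets $F_v$. Let $u\ne v$ belong to the resulting subset, and put $x=\ip uv$. There are $q$ vectors of $X$ whose pairwise inner products all equal $x$. Their sum has squared length $2q+q(q-1)x$, so $x\ge-2/(q-1)$. Hence $x\ge0$.
\end{proof}

\section{Configurations with bounded denominators}

\begin{proposition}\label{P:nonobtuse}
Suppose that $6\mid N$. A set $X\subset\R^d$ of vectors of squared length $2$ with all angles in $\Theta=(\Z\pi/N)\cap[0,\pi/2]$ has at most $3(N/2+1)d^2$ elements.
\end{proposition}

\begin{proof}
We may assume that $X$ is finite and spans $\R^d$. Let $W\subset\R^\Theta$ be the span of the constant function $1$ and the functions $\cos2k\theta+\cos2l\theta$ with $\gcd(k^2-l^2,6)=1$. This condition says that $\{k^2,l^2\}$ is $\{0,1\}$ or $\{3,4\}$ modulo $6$. It follows that, modulo $W$,
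\[
 \cos2k\theta\equiv0,\ \ 0,\ \ \cos4\theta,\ \ -\cos4\theta
 \qquad\text{for }k\equiv0,\ \pm1,\ \pm2,\ 3\pmod 6,
\]
respectively. The functions $\cos2k\theta$ span $\R^\Theta$, because $\cos2\theta$ is injective on $\Theta$. So $W$ has codimension at most $1$.

Consider the linear functional
\[
 \Lambda(f)=f(0)-4f(\pi/3)+3f(\pi/2).
\]
In the same four cases, $\Lambda(\cos2k\theta)$ equals $0$, $0$, $6$, and $-6$. So $\Lambda$ vanishes on $W$. But $\Lambda(\cos\theta)=-1$. Hence $\cos\theta$ and the given generators of $W$ span $\R^\Theta$, and some $N/2+1$ of them form a basis.

For each function $f$ in this basis, the matrix $(f(\theta_{vw}))_{v,w\in X}$ has rank at most $3d^2$. This is clear for $1$ and $\cos\theta$, and is Lemma~\ref{L:pairs} for the others. Expanding the indicator function of $\{0\}$ in the basis writes the identity matrix of size $|X|$ as a linear combination of $N/2+1$ such matrices.
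\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bounded}]
Replacing $N$ by $6N$, we may assume that $6\mid N$. The set of lines is finite, since its angles are bounded away from $0$. Choose a vector of squared length $2$ on each line, and let $L=\{2\cos(j\pi/N):j\in\Z\}$. Propositions~\ref{P:obtuse} and~\ref{P:nonobtuse} give the theorem with $C_N=3(N/2+1)/c_L$.
\end{proof}

\begin{remark}\label{R:obstacle}
Rank estimates for Galois conjugates cannot by themselves lower the exponent $3$ in Theorem~\ref{T:main}. Consider the matrix $(|S\cap T|-1)$, indexed by the $3$-element subsets of $\{1,\dots,d\}$. It has size $\binom d3$ and rank at most $d$. Its diagonal entries are $2$, and its other entries lie in $\{0,\pm1\}$. For large $d$, the only property of the Gram matrix of a configuration that it lacks is positive semidefiniteness. Proposition~\ref{P:obtuse} is the use of positivity that excludes such behavior in Theorem~\ref{T:bounded}. We have no substitute for it that is uniform in the denominators.
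\end{remark}

\end{document}
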